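\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kj}{{\mathcal J}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\tilde}{\widetilde}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[Lemma]{Definition}
\newtheorem{example}[Lemma]{Example}
\newtheorem{remark}[Lemma]{Remark}

\begin{document}
\title{Polar Curves and Lipschitz Geometry\\ of Rational Surface Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a rational surface singularity. We ask whether the resolution graph of $X$ determines its generic polar curve and its Lipschitz geometry. We prove that the graph determines all inner rates of $X$ up to an error smaller than twice the multiplicity. Then we show that it does not determine them exactly: in every multiplicity at least four there are rational singularities with the same graph which have different polar curves and are not bi-Lipschitz equivalent, even for the inner metric. The bound four is sharp.
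\end{abstract}

\section{Introduction}

In 1969, Pham and Teissier \cite{PT} showed that the Lipschitz geometry of a plane curve singularity depends only on its embedded topological type. For surfaces this fails. Birbrair, Fernandes and Neumann \cite{BFN} found that the inner metric changes in the Brian\c{c}on--Speder family. The inner geometry of normal surface singularities was later classified by Birbrair, Neumann and Pichon \cite{BNP}. Their main invariants are the {\em inner rates}, rational numbers attached to the exceptional curves of a resolution. To know these rates is to know how the generic hyperplane section and the generic polar curve meet the exceptional curves, see \cite{BFP1}.

For a {\em rational} singularity, Artin \cite{Ar} showed how to read the multiplicity and the generic hyperplane section from the resolution graph. One would like to do the same for the polar curve and for the Lipschitz geometry. If the fundamental cycle is reduced, Spivakovsky \cite{Sp} computed the polar curve from the graph, and Bondil \cite{Bo} did so for the discriminant. Belotto da Silva, Fantini and Pichon \cite{BFP2} extended both results to Lipschitz normally embedded singularities, whose inner rates are given by a distance on the graph. This covers no further rational singularities, by a theorem of Neumann, Pedersen and Pichon \cite{NPP}. For an arbitrary graph it is known that the polar curve can meet the exceptional curves in only finitely many ways \cite{BFNP}. Whether there is only one way for a rational graph, and only one Lipschitz geometry, seems to have remained open.

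In the second section we prove that a distance formula holds for all rational singularities, up to an error of at most $2g$. Here $g$ is the genus of the Milnor fibre of a generic linear form. It is smaller than the multiplicity, and it vanishes in Spivakovsky's case. The idea is to describe the inner rate by duality, using forms with a double pole on the fibres of the linear form.

In the fourth section we show that the answer to the question itself is negative, in every multiplicity from four on. The number of inner geometries with a given graph can grow exponentially with the multiplicity, even for sandwiched singularities. The examples come from the decorated curves $(C,l)$ of De Jong and Van Straten \cite{dJvS}, except that our curve $C$ lies on a singular surface $Y$. We take $l\gg0$. This device was used for plane curves by Gustavsen \cite{G} and De Jong \cite{dJ}, who recover the analytic type of $C$ from the surface singularity $X(C,l)$. In the third section we show that the inner metric of $X(C,l)$ records the contact of $C$ with the polar curves of $Y$.

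\section{Inner Rates of Rational Singularities}

Let $(X,0)\subset(\C^n,0)$ be a normal surface singularity, and $\tilde X\lra X$ a good resolution with reduced exceptional divisor $E$ and canonical divisor $K$. Let $\kj_X\subset\Omega^2_{\tilde X}$ be the subsheaf generated by the forms $dh\wedge dh'$ with $h,h'\in\fm_X$. For a component $T$ of $E$ we put
\[
m_T=\ord_T(\fm_X),\qquad a_T=1+\ord_T(\kj_X),\qquad q_T=\frac{a_T}{m_T}-1 .
\]
Thus $a_T$ is the order of $\kj_X$ as a sheaf of logarithmic forms. The number $q_T\ge1$ is the {\em inner rate} of $T$, see \cite{BFP1}, \cite{BFNP}. For generic linear forms $u,v$ the divisor of $du\wedge dv$ is $\sum(a_T-1)T+\Pi$, where $\Pi$ is the strict transform of the generic polar curve. Hence
\begin{equation}\label{polar}
\Pi\cdot T'=\Bigl(K-\sum_T(a_T-1)T\Bigr)\cdot T'
\end{equation}
for all components $T'$. The intersection form is definite, so the numbers $\Pi\cdot T$ and the numbers $a_T$ determine each other.

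We need the following standard facts.

\begin{Theorem}[Artin \cite{Ar}, Lipman \cite{Li}, Laufer \cite{La}]\label{rat}
Let $X$ be rational or smooth, and $E\neq\emptyset$.
\begin{enumerate}
\item A line bundle on $\tilde X$ with nonnegative degree on all components of $E$ is generated by its sections, and its $H^1$ vanishes.
\item $\fm_X\ko_{\tilde X}=\ko(-Z)$, where the fundamental cycle $Z$ is the smallest positive cycle with $Z\cdot T\le0$ for all $T$. Moreover $\mult(X)=-Z^2$ and $Z\cdot(Z+K)=-2$.
\item Holomorphic $2$-forms on $X\setminus\{0\}$ extend holomorphically to $\tilde X$.
\end{enumerate}
\end{Theorem}

From now on $X$ is rational. A generic linear form $u$ has divisor $Z+H$, where $H$ consists of $r=-Z\cdot E$ disjoint discs transverse to $E$. Exactly $-Z\cdot T$ of them meet $T$. Consider the dual graph of $E\cup H$. To an edge joining curves of multiplicities $m$ and $m'$ in $Z+H$ we give the length $1/\lcm(m,m')$, as in \cite{BFP2}. Let $\delta_T$ be the distance from $T$ to the nearest component of $H$.

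By A'Campo's formula \cite{AC} the Milnor fibre of $u$ has Euler characteristic $-Z\cdot(K+E+H)=2-2\mult(X)+r$. It is connected and has $r$ boundary components, so its genus is
\[
g=\mult(X)-r .
\]
Both $\delta_T$ and $g$ depend only on the resolution graph.

\begin{Theorem}\label{bound}
For every rational surface singularity, and every exceptional curve $T$ of a good resolution,
\[
\delta_T\le q_T\le\delta_T+2g .
\]
\end{Theorem}

If the fundamental cycle of the minimal resolution is reduced, then $g=0$, and (\ref{polar}) gives back Spivakovsky's intersection numbers.

We prepare the proof. Fix $T$. Let $N$ be twice the least common multiple of the coefficients of $Z$, and put
\[
X'=\{\tau^N=u\}\subset X\times\C .
\]
This surface is Cohen--Macaulay with an isolated singularity, so it is normal. Make the same base change on $\tilde X$, and normalize. Over a crossing of curves of multiplicities $m,m'$ we get singularities of type $A_{k-1}$, with $k=N/\lcm(m,m')$. Let $W$ be their minimal resolution. Then $W$ resolves $X'$, and $W_0=\{\tau=0\}$ is a reduced divisor with simple normal crossings. Its noncompact components are those over $H$. Its dual graph is bipartite, as all the numbers $k$ are even.

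Choose a component $V_0$ of $W_0$ mapping onto $T$. For a component $V$ let $\rho(V)$ be the number of edges in a shortest path from $V_0$ to $V$. Paths in the graph of $E\cup H$ lift to the graph of $W_0$, and paths in the latter project to the former. So the minimum of $\rho$ over the noncompact components is
\[
d:=N\delta_T .
\]

Let $\omega_{W/\C}$ and $\omega$ be the relative dualizing sheaves of $W$ and $X'$ over the $\tau$-line. Orders of relative $1$-forms along components of $W_0$ are taken in $\omega_{W/\C}\cong\Omega^2_W(\log W_0)$. The map $W\lra\tilde X$ is locally toric, so a generator of $\Omega^2_{\tilde X}(\log(E+H))$ pulls back to a generator of $\Omega^2_W(\log W_0)$. This has two consequences.

First, $\ko_{X'}$ is generated by $\ko_X$ over $\C\{\tau\}$, and the relative differential of $h\in\ko_X$ is $(du\wedge dh)/du$. So the minimal order along $V_0$ of the relative differentials of functions on $X'$ is
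\[
Q:=Nq_T .
\]
Secondly, by flat base change $\omega$ is generated by the forms $\theta/du$, with $\theta$ a $2$-form on $X\setminus\{0\}$. By \ref{rat}, $\theta$ vanishes as a logarithmic form along all of $E+H$. As $u=\tau^N$, we get
\begin{equation}\label{hol}
\ord_V(\xi)>-N\quad\text{for all $\xi\in\omega$ and all components $V$ of $W_0$.}
\end{equation}

Take coordinates $(\tau,z)$ at a general point of $V_0$. The curve $P=\{z=0\}$ is a section of $W$ over the $\tau$-line. Its image in $X'$ we also call $P$.

\begin{Lemma}\label{section}
The line bundle $M=\omega_{W/\C}\bigl(2P-\sum_V\rho(V)V\bigr)$ is generated by its sections.
\end{Lemma}

\begin{proof}
Order the components of $W_0$ by increasing $\rho$. As the graph is bipartite, $\rho$ changes by $\pm1$ along every edge. Let $B_V$ be the set of points where $V$ meets earlier components, and $b_V$ their number. For a compact component $V$ of genus $g_V$, adjunction gives
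\[
\deg M|_{V_0}=2g_{V_0},\qquad \deg M|_V=2g_V-2+2b_V\quad(V\ne V_0).
\]
We add the components one at a time, and show that on their union $M$ is generated by sections and has no $H^1$. This is clear for $V_0$.

For a later compact $V$ we have $b_V\ge1$, so $H^1(M|_V(-B_V))=0$. Hence sections on the earlier components extend over $V$, and $H^1$ remains zero. If $b_V\ge2$, then $M|_V(-B_V)$ has degree at least $2g_V$, so its sections generate $M$ on $V\setminus B_V$. If $b_V=1$, then $M|_V$ has degree $2g_V$ and is generated by sections. By induction each of these can be matched, at the one point of $B_V$, by a section on the earlier components. The noncompact components are discs, and cause no difficulty.

Thus $H^1(W_0,M)=0$. Nakayama's lemma gives $H^1(W,M)=0$, so that the sections on $W_0$ lift to $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
We have to show that $d\le Q\le d+2gN$. Let $\ko_{2P}$ be the quotient of $\ko_{X'}$ by the ideal of functions vanishing twice along $P$. By duality
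\[
\omega(2P)/\omega\cong\Ext^1(\ko_{2P},\omega)\cong\Hom_{\C\{\tau\}}(\ko_{2P},\C\{\tau\}),
\]
the pairing being the residue on the fibres. Therefore a principal part $(\alpha(\tau)z^{-2}+\beta(\tau)z^{-1})\,dz$ is that of a form in $\tau^c\omega(2P)$ if and only if
\begin{equation}\label{res}
\alpha\,\frac{\partial h}{\partial z}(\tau,0)+\beta\,h(\tau,0)\in\tau^c\,\C\{\tau\}\quad\text{for all }h\in\ko_{X'} .
\end{equation}
As the point of $V_0$ is general, the minimal order of $\frac{\partial h}{\partial z}(\tau,0)$ is $Q$. In particular there is a form $\eta\in\tau^Q\omega(2P)$ with principal part $dz/z^2$.

Let $\eta_1$ be a general section of $M$. By \ref{section} it has order exactly $\rho(V)$ along each $V$, and its coefficient $\alpha$ is a unit. We may assume $\alpha=1$. The form $\eta_1$ lies in $\tau^d\omega(2P)$. Taking $h=1$ in (\ref{res}), we see that its coefficient $\beta$ is divisible by $\tau^d$. Taking arbitrary $h$, we then get $Q\ge d$.

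By Grauert--Riemenschneider vanishing, $\omega_{W/\C}(P)$ has a section $\zeta$ with residue $1$ along $P$. The form $\eta-\eta_1+\beta\zeta$ has no pole along $P$, so it lies in $\tau^d\omega$. By (\ref{hol}), $\eta-\eta_1$ has order greater than $d-N$ along every component. Writing $\psi(V)=\ord_V(\eta)$, we conclude that
\[
\psi(V)=\rho(V)\quad\text{whenever }\rho(V)\le d-N .
\]
In any case $\psi(V_0)\le0$, because of the principal part of $\eta$. Let $V_0,V_1,\dots,V_d$ be a shortest path to a noncompact component, and $k=\max(0,d-N)$. Then $\psi(V_k)\le k$ and $\psi(V_d)\ge Q$.

We claim that $\psi(V_{i+1})\le\psi(V_i)+2g+1$ if $\psi(V_i)<Q$. Consider the union of all $V$ with $\psi(V)\le\psi(V_i)$, and let $A$ be its connected component containing $V_i$. We may assume that $V_{i+1}$ is not in $A$. The curve $A$ is compact, as $\psi\ge Q$ on the noncompact components. The part of the Milnor fibre near $A$ has genus $p_a(A)$, so $p_a(A)\le g$. The line bundle $\omega_{W/\C}(2P-\sum\psi(V)V)$ has the section $\eta$, which vanishes identically on no component. So its degree on $A$ is nonnegative. By adjunction this gives
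\[
\sum\bigl(\psi(V')-\psi(V)-1\bigr)\le2p_a(A)-2+2\,P\cdot A\le2g ,
\]
where the sum runs over the points in which a $V\subset A$ meets a $V'\not\subset A$. All terms are nonnegative, and the claim follows.

Apply the claim from $V_k$ on, until $\psi$ first reaches $Q$. We get
\[
Q\le k+(2g+1)(d-k)=d+2g(d-k)\le d+2gN .\qedhere
\]
\end{proof}

\section{Decorated Curves on Rational Singularities}

Let $Y$ be a rational singularity or a smooth germ, and $C=\bigcup C_i$ a reduced curve on $Y$. Take a good resolution $S\lra Y$ on which the branches $C_i$ meet the exceptional divisor transversely, in distinct smooth points $P_i$. Let $T_{i,0}$ be the exceptional curve through $P_i$. Given numbers $l(i)\ge1$, blow up $l(i)$ times the point where $C_i$ meets the exceptional divisor. This produces a chain $T_{i,1},\dots,T_{i,l(i)}$, which we call a {\em tail}.

Let $E$ be the union of all exceptional curves over $Y$ other than the $T_{i,l(i)}$. It is a connected part of the exceptional divisor of a resolution of $Y$. So it contracts to a rational singularity $X(C,l)$. For smooth $Y$ this is the construction of sandwiched singularities in \cite{dJvS}, up to a shift of $l$.

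Let $m(i)$ be the multiplicity of $C_i$. Choose coordinates $(s,w)$ at $P_i$ with $T_{i,0}=\{s=0\}$ and $C_i=\{w=0\}$, such that a generic $u\in\fm_Y$ equals $s^{m(i)}$. Write the elements of $\kj_Y$ as $\varphi(s,w)\,\frac{ds}{s}\wedge dw$, and define
\[
j(i)=\min\ord_s\varphi(s,0),\qquad q(i)=\frac{j(i)+l(i)-m(i)}{2m(i)} .
\]
If we replace $S$ by its blowing-up in $P_i$, then $j(i)$ goes up by one and $l(i)$ goes down by one. Blowing up other exceptional points changes neither number. In both cases $X(C,l)$ and $q(i)$ stay the same. So for $l\gg0$ we may and will assume, in this section, that $\kj_Y$ is invertible on $S$.

When dealing with one tail we drop the index $i$. The order along $T_k$ is the monomial valuation $v_k(s^aw^b)=a+kb$. Put
\[
k_0=\tfrac12(l+m-j).
\]
If $k_0$ is not an integer, we blow up the point $T_{k_0-1/2}\cap T_{k_0+1/2}$, add the new curve to $E$, and call it $T_{k_0}$. The order along it is $2v_{k_0}$. The resulting resolution of $X(C,l)$ we call $\tilde X$.

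\begin{Proposition}\label{tails}
Let $l\gg0$ and $X=X(C,l)$. Then $\kj_X$ is invertible on $\tilde X$. Away from the tails $\fm_X\ko=\fm_Y\ko$ and $\kj_X=\kj_Y$. For $T=T_k$ with $0\le k<l$ we have
\[
\frac{m_T}{\ord_T(s)}=\min(m,\;l-k),\qquad
\frac{a_T}{\ord_T(s)}=\min\bigl(j+k,\;m+l-k,\;2(l-k)+1\bigr).
\]
\end{Proposition}

\begin{proof}
Fix a cycle $D$ on $S$ with $D\cdot T\le0$ for all exceptional curves $T$, whose coefficients are at least the numbers $a_T$ of $Y$. We take all $l(i)$ larger than the coefficients of $D$.

Let $h\in\fm_X$. Near a tail it has a Laurent expansion in $s$ and $w$. As $h$ is holomorphic along $T_0$ and $T_l$, only monomials $s^aw^b$ with $a\ge0$ and $a+lb\ge0$ occur. Those with $a<l$ have $b\ge0$. Therefore $h$ defines a section of $\ko_D$ on $S$, also at the points $P_i$. Since $H^1(S,\ko(-D))=0$, we can write
\[
h=h_0+h_1,
\]
where $h_0\in\fm_Y$, and $h_1$ vanishes to order at least $D$ along the exceptional curves of $S$. By the choice of $D$, away from the tails $h_1$ lies in $\fm_Y\ko$, and every form $dh_1\wedge dh'$ lies in $\kj_Y$. This proves the statement there.

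Now consider a tail, and let $0\le k\le l$. The monomials of $h_0$ have $a\ge m$ and $b\ge0$. Those of $h_1$ have $a\ge j\ge m$. For $b<0$ we have
\[
a+kb=(a+lb)+|b|(l-k)\ge l-k .
\]
So $v_k(h)\ge\min(m,l-k)$. We write $2$-forms as multiples of $\frac{ds}s\wedge\frac{dw}w$. The forms in $\kj_Y$ have value at least $j+k$. Every other term of $dh\wedge dh'$ is a constant times
\[
(ab'-a'b)\,s^{a+a'}w^{b+b'},\qquad\text{with }\max(a,a')\ge j .
\]
Suppose $ab'-a'b\ne0$. If $b,b'\ge0$, then $b+b'\ge1$, and the value is at least $j+k$. If exactly one of $b,b'$ is negative, it is at least $m+l-k$. If both are negative, then $a+lb$ and $a'+lb'$ are not both zero, and the value is at least $2(l-k)+1$. So both formulas hold with $\ge$.

For every large $a$ there is a positive cycle $D_a$ on $S$ with coefficient $a$ at $T_0$ and $D_a\cdot T\le0$ for all $T$. Indeed, take a large multiple of a cycle which is negative on all $T$, and add a bounded multiple of $T_0$. By \ref{rat} the line bundle $\ko_S(C_i-D_a)$ is generated by sections. So there is a meromorphic function $f_a$ on $S$, with poles only along $C_i$, which near $P_i$ is $s^a/w$ times a unit. For $a\ge l$ it lies in $\fm_X$.

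The functions $u$ and $f_l$ give equality in the first formula. Up to units at $P_i$, a generator of $\kj_Y$ and the forms $du\wedge df_l$ and $df_l\wedge df_{l+1}$ have coefficients
\[
s^jw,\qquad s^{m+l}w^{-1},\qquad s^{2l+1}w^{-2}.
\]
This gives equality in the second formula. As a function of $k$, the minimum of their values changes slope only at $k_0$ and $l-m+1$. So at each point of the tail one of these three forms has the minimal order along all the $T_k$ through that point, and has no other zeros there. Thus it generates $\kj_X$.
\end{proof}

From the first formula, $Z\cdot T_{l-m}=-1$, and $Z$ is zero on the other curves of the tail which lie in $E$. On the curves of $S$ it has the same degrees as the fundamental cycle of $Y$. Hence
\begin{equation}\label{mult}
\mult(X(C,l))=\mult(Y)+\sum_i m(i).
\end{equation}
The curve $T_{k_0}$ has inner rate $q(i)$. For $l\gg0$ this is the largest rate on the tail, since for $k\ge l-m$ the rates are at most $2$.

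Not every inner rate is an invariant of the inner metric. To see that $q(i)$ is one, we use a homological version of the fast loops of Birbrair and Fernandes \cite{BF}.

\begin{defn}
Let $q>1$. A class in $H_1(X\setminus\{0\},\Z)$ is {\em $q$-fast} if it is represented by loops $\gamma_\nu$ whose distances $d_\nu$ from the origin tend to zero, and whose lengths are $O(d_\nu^{\,q})$. The subgroup generated by the $q$-fast classes we denote by $F_q(X)$.
\end{defn}

The inner and the Euclidean distance to the origin are comparable. So a homeomorphism of germs which is bi-Lipschitz for the inner metrics preserves the groups $F_q$. For $X=X(C,l)$ let $\mu_i$ be the class of a loop near the $i$'th tail on which $s$ is constant and $w$ turns once around zero.

\begin{Proposition}\label{loops}
Let $q_0$ be the largest inner rate of $Y$ on $S$, and let $l\gg0$. For $q>q_0$ the group $F_q(X(C,l))$ is generated by the $\mu_i$ with $q(i)\ge q$.
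\end{Proposition}

\begin{proof}
The loop $s=\varepsilon$, $|w|=\varepsilon^{k_0}$ represents $\mu_i$. Its distance from the origin is of the order $\varepsilon^m$. For $h\in\fm_X$ we have
\[
du\wedge dh=m\,s^m\,w\frac{\partial h}{\partial w}\;\frac{ds}s\wedge\frac{dw}w .
\]
By \ref{tails}, $w\frac{\partial h}{\partial w}=O(\varepsilon^{j+k_0-m})$ on the loop. As $j+k_0-m=m\,q(i)$, the class $\mu_i$ is $q(i)$-fast.

For the converse we use a weak form of the estimate of Hsiang and Pati \cite{HP}. Let $x\in E$, and let $q_x$ be the largest rate of a component of $E$ through $x$. Suppose that $x$ lies on two components $T=\{t=0\}$ and $T'=\{t'=0\}$. We compare the metric induced from $\C^n$ with the flat metric $|dt/t|^2+|dt'/t'|^2$. The distance $\|\cdot\|$ from the origin is of the order $|t^{m_T}t'^{m_{T'}}|$. The coordinates of $\C^n$ are divisible by this monomial, so the largest eigenvalue of the induced metric is $O(\|\cdot\|^2)$. As $\kj_X$ is invertible, the determinant is of the order $|t^{a_T}t'^{a_{T'}}|^2$. Hence the smallest eigenvalue is at least a constant times $\|\cdot\|^{2q_x}$. If $x$ lies on $T$ only, the same holds with the flat metric $|dt/t|^2+|dt'|^2$.

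Let loops $\gamma_\nu$ represent a nonzero $q$-fast class. After passing to a subsequence, they converge in the Hausdorff sense to a connected subset $L$ of $E$. Suppose $L$ contains a point $x$ with $q_x<q$. Then the flat length of the part of $\gamma_\nu$ in a fixed chart at $x$ tends to zero. So for large $\nu$ the loop stays in the chart, and is contractible in the complement of $E$. This is a contradiction.

Thus every point of $L$ lies on a curve of rate at least $q$. As $q>q_0$, the set $L$ is contained in a single tail, and this tail has $q(i)\ge q$. The first homology of a regular neighbourhood of $T_1\cup\dots\cup T_{l-1}$, with $E$ removed, is generated by the two circles of the torus with coordinates $(s,w)$. The circle $(1,l)$ goes around $T_l$, which is not removed, so it is trivial. Therefore our class is a multiple of $\mu_i$.
\end{proof}

\section{Singularities with the Same Resolution Graph}

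It remains to find curves $C\subset Y$ with the same embedded resolution graph, but with different numbers $j(i)$.

\begin{example}\label{D5}
Let $Y$ be the $D_5$ singularity $z^2=x(y^2-x^3)$, with weights $2,3,4$ for $x,y,z$, and let $S$ be its minimal resolution. For a point $(x_0,y_0,z_0)$ of $Y$ with $x_0y_0\ne0$, consider the curve
\[
C:\quad s\mapsto(x_0s^2,\,y_0s^3,\,z_0s^4).
\]
It has multiplicity $2$. It is the closure of a free orbit, so it meets the central curve of $S$ transversely, away from the other exceptional curves. The form $\theta=dx\wedge dy/z$ generates $\Omega^2_S$, and
\[
\kj_Y=(z,\;xy,\;y^2-4x^3)\,\theta .
\]
Hence $j=5$ if $z_0\ne0$, and $j=6$ for $(x_0,y_0,z_0)=(1,1,0)$.
\end{example}

\begin{example}\label{cusps}
Let $n\ge1$ and $p\ge0$. For $i=1,\dots,n$ put $y_i=y-ix$ and $b_i=y_i^2-x^5$. Take the minimal good embedded resolution of the plane curve $b_1\cdots b_n=0$. Blow up three more times along each branch, and blow up $p$ general points of the first exceptional curve $G$. Contracting all exceptional curves except the $(-1)$-curves, we get a sandwiched singularity $Y$, with minimal resolution $S$.

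Here $G^2=-1-n-p$. For each $i$ there is a $(-2)$-curve $R$ with three neighbours: a $(-3)$-curve $A_1$ which meets $G$, a $(-2)$-curve $A_2$, and a $(-2)$-curve $A_3$ which meets a last $(-2)$-curve $A_4$.

Let $D$ be a positive cycle with $D\cdot T\le0$ for all $T$. Let $c$ and $c_1,c_2,c_3$ be its coefficients at $R$ and $A_1,A_2,A_3$. Then
\[
3c_1\ge c+1,\qquad 2c_2\ge c,\qquad 3c_3\ge2c,\qquad 2c\ge c_1+c_2+c_3 .
\]
So $c\ge2$ and $c_3\ge2$. It follows that the fundamental cycle has coefficient $2$ at the curves $R$ and $A_3$, and $1$ elsewhere. Thus $\mult(Y)=2n+p+1$.

If $c=2$ then $(c_1,c_2,c_3)=(1,1,2)$, and if $c=3$ then $(c_1,c_2,c_3)=(2,2,2)$. In both cases $D\cdot R=0$. So two functions in $\fm_Y$ with the same order $c\le3$ along $R$ have the same divisor near $R$, and their quotient is constant on $R$. The functions
\[
x,\qquad h=x^4y_i/b_i,\qquad h'=x^7/b_i
\]
lie in $\fm_Y$. Indeed, along $G,A_1,A_2,R,A_3,A_4$ and the $(-1)$-curve meeting $A_4$, the orders of $h$ are $3,2,2,3,2,1,0$, and those of $h'$ are $5,3,2,4,3,2,1$. Near the remaining exceptional curves $y_i/x$ and $b_i/x^2$ are units. We conclude that
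\[
\fm_Y=\C\,x+\C\,h+\{f\in\fm_Y:\ord_R(f)\ge4\}.
\]

Now let $C_i\subset Y$ be the strict transform of $y_i^2=\lambda_ix^5$, with $\lambda_i\ne0,1$. It meets $R$ transversely, away from the other curves, and $m(i)=2$. At this point $dx\wedge dy$ is a unit times $s^7\frac{ds}s\wedge dw$, and
\[
dx\wedge dh=-\frac{x^4(y_i^2+x^5)}{b_i^2}\,dx\wedge dy,\qquad
dx\wedge dh'=-\frac{2x^7y_i}{b_i^2}\,dx\wedge dy .
\]
On $C_i$ the coefficient $\varphi$ of the first form has order $5$ if $\lambda_i\ne-1$, and vanishes identically if $\lambda_i=-1$. That of the second has order $6$. If $f,f'\in\fm_Y$ and $\ord_R(f)\ge4$, then the coefficient of $df\wedge df'$ is divisible by $s^6$. Hence $j(i)=5$ if $\lambda_i\ne-1$, and $j(i)=6$ if $\lambda_i=-1$.
\end{example}

\begin{Theorem}\label{main}
For every $e\ge4$ there are $\max(2,2^{\lfloor(e-1)/4\rfloor})$ rational surface singularities of multiplicity $e$, all with the same minimal resolution graph, such that:
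\begin{enumerate}
\item no two are bi-Lipschitz equivalent for the inner metric, or for the outer metric;
\item for no two of them does an isomorphism of the graphs preserve the intersection numbers of the generic polar curve with the exceptional curves.
\end{enumerate}
For $e\ge5$ they can be taken to be sandwiched. For $e\le3$ there is no such pair.
\end{Theorem}

\begin{proof}
Rational double and triple points are determined by their graphs, see Tjurina \cite{Tj}. This gives the last statement. An outer bi-Lipschitz equivalence is also an inner one, so we only consider the inner metric.

For $e=4$ take two curves as in \ref{D5}, one with $j=5$ and one with $j=6$. For $e\ge5$ write $e=4n+p+1$ with $0\le p\le3$, and take the $2^n$ curves $C=\bigcup C_i$ of \ref{cusps} with $\lambda_i\in\{2,-1\}$. Choose the numbers $l(i)$ even, distinct and large, and the same for all these curves. The singularities $X=X(C,l)$ then have the same minimal resolution graph. By (\ref{mult}) their multiplicity is $e$, and for $e\ge5$ they are sandwiched. We have
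\begin{equation}\label{peak}
q(i)=\frac{l(i)+3}4\ \text{ if }j(i)=5,\qquad q(i)=\frac{l(i)+4}4\ \text{ if }j(i)=6 .
\end{equation}
We may assume that these numbers exceed the finitely many constants $q_0$ of \ref{loops}.

Let $e=4$. As $Y$ is rational, there is a function $f$ on $Y$ with divisor $\nu C$ for some $\nu>0$. Near the tail it is a unit times $s^\beta w^\nu$, with $\beta>0$. On $X\setminus\{0\}$ its divisor is $(\beta+\nu l)T_l$. So the winding number of $f$ modulo $\beta+\nu l$ is a homomorphism on $H_1(X\setminus\{0\},\Z)$. It takes the nonzero value $\nu$ on $\mu_1$. By \ref{loops}, $q(1)$ is the largest $q$ with $F_q(X)\ne0$. Thus the two singularities are not equivalent.

Let $e\ge5$. On $X\setminus\{0\}$ the function $y_i^2-\lambda_ix^5$ vanishes only along the $(-1)$-curves which were not contracted. Its order is $10+l(i)$ along the one meeting $C_i$, and $10$, $4$ or $2$ along the others. All these are even, so its winding number modulo $2$ is a homomorphism on $H_1(X\setminus\{0\},\Z)$. It is $1$ on $\mu_i$, and $0$ on the other $\mu_k$. Hence the $\mu_i$ are linearly independent modulo $2$. By \ref{loops}, for $q>q_0$ the image of $F_q(X)$ in $H_1(X\setminus\{0\},\Z/2)$ has dimension $\#\{i:q(i)\ge q\}$. So the inner metric determines the set of the $q(i)$. The $2n$ numbers in (\ref{peak}) are distinct, so this set determines all $j(i)$, and thus all $\lambda_i$. This proves the first statement.

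The tails are long and have different lengths, so an isomorphism of the graphs sends $T_{i,k}$ to $T_{i,k}$. Fix $k$ larger than the number of blowing-ups needed to make $\kj_Y$ invertible. For $l\gg0$, Proposition \ref{tails} gives $a_T=j(i)+k$ for $T=T_{i,k}$. The second statement now follows from (\ref{polar}).
\end{proof}

\begin{remark}
Moving the curve $C$ in \ref{D5} deforms the resolution of $X(C,l)$ and keeps all exceptional curves. This is an equisingular deformation in the sense of Wahl \cite{W}. So an equisingular family of rational quadruple points need not be Lipschitz trivial, even for the inner metric.
\end{remark}

\begin{remark}
If $Y$ is smooth, then $\kj_Y$ is generated by $dx\wedge dy$. So by \ref{tails}, for a plane curve $C$ and $l\gg0$, the inner rates of the sandwiched singularity $X(C,l)$ depend only on $l$ and the equisingularity type of $C$. The short tails in \ref{cusps} are therefore essential. We do not have a description of all rational graphs which determine the polar curve, and we do not know the best possible error term in \ref{bound}.
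\end{remark}

\begin{thebibliography}{99}
\bibitem{AC} N. A'Campo, La fonction z\^eta d'une monodromie, Comment. Math. Helv. 50 (1975).
\bibitem{Ar} M. Artin, On isolated rational singularities of surfaces, Amer. J. Math. 88 (1966).
\bibitem{BFNP} A. Belotto da Silva, L. Fantini, A. N\'emethi, A. Pichon, Polar exploration of complex surface germs, arXiv:2103.15444.
\bibitem{BFP1} A. Belotto da Silva, L. Fantini, A. Pichon, Inner geometry of complex surfaces: a valuative approach, Geom. Topol. 26 (2022).
\bibitem{BFP2} A. Belotto da Silva, L. Fantini, A. Pichon, On Lipschitz normally embedded complex surface germs, arXiv:2006.01773.
\bibitem{BF} L. Birbrair, A. Fernandes, Inner metric geometry of complex algebraic surfaces with isolated singularities, Comm. Pure Appl. Math. 61 (2008).
\bibitem{BFN} L. Birbrair, A. Fernandes, W. Neumann, Separating sets, metric tangent cone and applications for complex algebraic germs, Selecta Math. 16 (2010).
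\bibitem{BNP} L.Birbrair, W. Neumann, A. Pichon, The thick-thin decomposition and the bilipschitz classification of normal surface singularities, Acta Math. 212 (2014).
\bibitem{Bo} R. Bondil, Discriminant of a generic projection of a minimal normal surface singularity, C. R. Math. Acad. Sci. Paris 337 (2003).
\bibitem{G} T. S. Gustavsen, Thesis, University of Oslo, 1999.
\bibitem{HP} W.-C. Hsiang, V. Pati, $L^2$-cohomology of normal algebraic surfaces I, Invent. Math. 81 (1985).
\bibitem{dJ} T. de Jong, Equisingular deformations of plane curve and of sandwiched singularities, arXiv preprint, November 2000.
\bibitem{dJvS} T. de Jong, D. van Straten, Deformation theory of sandwiched singularities, Duke Math. J. (1998).
\bibitem{La} H. Laufer, On rational singularities, Amer. J. Math. 94 (1972).
\bibitem{Li} J. Lipman, Rational singularities, with applications to algebraic surfaces and unique factorization, Publ. Math. IHES 36 (1969).
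\bibitem{NPP} W. Neumann, H. M. Pedersen, A. Pichon, Minimal surface singularities are Lipschitz normally embedded, arXiv:1503.03301.
\bibitem{PT} F. Pham, B. Teissier, Fractions lipschitziennes d'une alg\`ebre analytique complexe et saturation de Zariski, preprint, \'Ecole Polytechnique, 1969.
\bibitem{Sp} M. Spivakovsky, Sandwiched singularities and desingularization of surfaces by normalized Nash transformations, Ann. of Math. 131 (1990).
\bibitem{Tj} G. N. Tjurina, On the tautness of rationally contractible curves on a surface, Math. USSR Izv. 2 (1968).
\bibitem{W} J. Wahl, Equisingular deformations of normal surface singularities I, Ann. of Math. 104 (1976).
\end{thebibliography}

\end{document}
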